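# Distance-Independent Entanglement Rate and Fidelity in All-photonic Quantum Networks with Three Matter Qubits per Repeater

Claude

*Autonomous unpublished manuscript*

## Abstract

All-photonic quantum repeaters (QRs) can be built from one quantum emitter and two ancilla qubits. A recent analysis of such repeaters found that emitter dephasing lowers the end-to-end fidelity with every added QR, whatever the size of the repeater graph state. We show that the same repeater hardware can deliver Bell pairs of arbitrarily high fidelity at a rate that does not fall with the length of the chain, provided the end nodes can encode and decode locally. Let $\mu$ be the photon loss and $\lambda$ the emitter coherence retained over one emission. The result holds for every $\mu<\lambda^2/(1+\lambda^2)$, which is essentially 50%, and it survives weak Pauli noise on all repeater operations. For $\mu\ge\lambda/(1+\lambda)$, the rate of every protocol without signalling between repeaters decays exponentially. We also give exact rate and fidelity formulas for a short-chain version.

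## 1 Introduction

Long-distance quantum networks need repeaters, because fiber loss grows exponentially with distance and quantum signals cannot be amplified. Memory-based QRs store qubits while they wait for heralding signals. All-photonic entanglement-based (APE) QRs avoid the wait by sending encoded photonic states to Bell-state-measurement (BSM) nodes [1]. The usual resource, the repeater graph state (RGS), can be generated with one emitter and two ancillas [2, 3].

Chan et al. [4] derived the rate and fidelity of a chain of $n$ such QRs under photon loss and emitter dephasing. They showed that the tree code cannot correct dephasing during the generation of a leaf photon. That step contains two CZ gates, so their fidelity formula gives, for every RGS size,

$$
\bar F\le \tfrac14\left(1+e^{-2nt_{\rm CZ}/T_2}\right)^2 . \tag{1}
$$

Better codes can restore the fidelity, but a second obstacle remains. If each QR emits $N$ photons per run, no entanglement results when any one QR loses all of them. A single-emitter scheme that delivers one pair per run therefore has a rate at most proportional to $\max_N(1-\mu^N)^n/N=O(1/\log n)$. This raises the question: *can repeaters of fixed size keep both the rate and the fidelity from falling with distance?*

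We answer it as follows.

- We construct a parity measurement between neighboring QRs that suppresses loss and emitter dephasing together. It uses three matter qubits and reaches error $\delta$ in time polylogarithmic in $1/\delta$.
- We prove that these QRs deliver Bell pairs with infidelity $\varepsilon$ at a rate independent of both $n$ and $\varepsilon$ (Theorem 1). This scaling is optimal, since an emitter produces a bounded number of photons per second.
- We extend the result to noisy ancillas and general Pauli faults (Theorem 2).
- We show that the tolerated loss is optimal up to a gap of about $10^{-4}$ for a nanosecond emitter with microsecond coherence (Theorem 3).

Section 2 reviews related work, Section 3 describes the protocol, and Section 4 states the results. Section 5 compares them with Ref. [4], and Section 6 concludes. Proofs are in the appendices.

## 2 Related work

### 2.1 Logical Bell measurements

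Our link uses the indirect measurements of tree codes [5] and the voting and adaptivity of logical BSMs on parity and tree codes [6–9]. Hilaire et al. [10] proved that a linear-optical logical BSM can tolerate any loss below 50% when loss is the only noise. Pettersson and Sørensen [11] treat both loss and errors with concatenated ring codes. Their loss threshold is 38%, and each concatenation level needs another matter qubit. Repeating a parity measurement to overcome dephasing is an idea of Aliferis and Preskill [12].

### 2.2 Rate scaling of repeater chains

Repeaters with a constant number of qubits can use nested purification, at a time cost polynomial in distance [13]. Several APE schemes deliver many pairs per run [14–16], but they do not provide a distance-independent rate from a fixed number of matter qubits. Lumia et al. [17] approach the erasure capacity with sequential emission, using a register that holds all the logical qubits. Logarithmic lower bounds on the block length appear in Refs. [18, 19]. Our protocol respects them, because its block grows in duration while the repeater stays fixed.

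### 2.3 Fault tolerance on a line

Long-range entanglement can be created by laying out an error-correcting circuit along a spatial direction [20]. Harley and König [21] achieved one-shot generation of a Bell pair in a planar array of noisy constant-size devices. Yamasaki and Koashi [22] introduced the constant-rate tower of Hamming codes, and Gidney and Bergamaschi [23] turned it into a constant-rate memory on a line. These works are the closest to ours in method.

We let the emission times of a single repeater play the role of the line. Theorem 1 uses the tower of Ref. [22] with a new schedule, and its proof is self-contained. Theorem 2 uses Ref. [23] as a black box. To our knowledge, a distance-independent rate with a fixed number of matter qubits per APE repeater has not been shown before.

## 3 All-photonic quantum repeaters and networks

### 3.1 Hardware and noise

We consider the evenly spaced chain of Ref. [4]. The end nodes $Q_1,Q_2$ are nodes $0$ and $n+1$, the QRs are nodes $1,\dots,n$, and BSM-node $i$ lies between nodes $i-1$ and $i$. Each photon is detected independently with probability $\eta=1-\mu$.

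A QR has one emitter and two ancillas, which we call the *hub* and the *spare*. It can perform:

- photon emission, a CNOT from the emitter to a new photon in $|0\rangle$, in time $t_P$;
- a CZ gate between the emitter and an ancilla, in time $t_{\rm CZ}$;
- measurement and reset of a matter qubit, in time $t_M$;
- fast single-qubit Clifford gates.

During an operation of duration $t$, the emitter suffers a $Z$ error with probability $(1-e^{-t/T_2})/2$. We write

$$
\lambda=e^{-t_P/T_2},\qquad \kappa=e^{-(t_{\rm CZ}+t_M)/T_2},\qquad \xi=\eta\lambda^2 . \tag{2}
$$

As in the analytical model of Ref. [4], the ancillas are noiseless. Section 4.3 removes this assumption.

A BSM-node measures single photons in $X$ or $Z$, or performs a standard linear-optical BSM. If both photons arrive, the BSM returns their $ZZ$ parity. For odd parity it also returns $XX$, and for even parity it measures both photons in $Z$. A BSM-node may adapt to its own earlier outcomes, but no QR or BSM-node receives messages. All records go to the end nodes.

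Each end node has an emitter, a spare and noiseless memory qubits. Theorems 1 and 2 also allow the end nodes ideal local encoding and decoding, pipelined so that it does not limit the rate. The RGS protocol does not need this ability.

### 3.2 Photonic state generation

An *emitter cycle* prepares the emitter in $|+\rangle$, applies CZ gates and emissions, and measures the emitter in $X$. A node attaches an *arm* to its hub in one of two ways.

**Plain arm.** One cycle applies CZ to the hub and emits $b+1$ photons. The spare is not used.

**Protected arm.** The spare is prepared in $|+\rangle$. One cycle applies CZ to both ancillas and emits one photon, and then $H$ is applied to the spare. Each of $B$ further cycles applies CZ to the spare and emits a group of $b$ photons. Finally the spare is measured in $X$.

The first photon is the *leaf*, and the rest form the *backup*. Up to known signs, both procedures act on the hub basis state $|a\rangle$ as

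$$
|a\rangle\mapsto|a\rangle\otimes\frac1{\sqrt2}\sum_{z=0,1}(-1)^{az}|z\rangle_{\rm leaf}|\beta_z\rangle , \tag{3}
$$

where

$$
|\beta_z\rangle_{\rm plain}=|z\rangle^{\otimes b},\qquad
|\beta_z\rangle_{\rm prot}=\left(\frac{|0\rangle^{\otimes b}+(-1)^z|1\rangle^{\otimes b}}{\sqrt2}\right)^{\otimes B}.
$$

A BSM-node can *read* a backup to learn $z$, by measuring plain photons in $Z$ and protected photons in $X$. It can instead *erase* the backup by using the opposite bases. The leaf is emitted first, so photons never need reordering.

### 3.3 Links

A *link* consists of $m$ attempts. In each attempt, two neighboring nodes send one arm each, and the BSM-node performs a BSM on the leaves. Let $u=z\oplus z'$.

1. If a leaf is missing, the node reads both backups and keeps only the resulting estimate of $u$.
2. If both leaves arrive and $u=0$, it records $u$ and discards the backups.
3. If both arrive and $u=1$, it records $u$ and erases both backups. If both erasures succeed, the attempt casts a vote on the parity of the two hubs.

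The link outputs the majority vote, with ties broken at random. Unlike the RGS protocol, it makes use of every successful BSM.

### 3.4 End-to-end entanglement generation

A run consists of $W$ time slots, common to all nodes. In each slot the odd-numbered links operate first and the even-numbered links second. By default, a QR prepares its hub in $|+\rangle$, takes part in its two links, and measures the hub in $X$. The end nodes use a different memory qubit as the hub in each slot.

Slot $t$ then teleports one qubit, which we call *position* $t$, from $Q_1$ to $Q_2$. By modifying the default, a QR can act on the positions:

| Operation | Action at the QR |
|---|---|
| $H$ or $S$ on $t$ | Apply the gate to the hub between the two links. |
| Measure $t$ in $Z$ and reset it | Reset the hub to $\vert0\rangle$ before each link. The left link gives the outcome. |
| CZ on $t<t'$ | After the links of slot $t$, prepare the spare in $\vert+\rangle$, measure $Z_{\rm hub}Z_{\rm spare}$, and apply $H$ to the spare. Before the links of slot $t'$, measure $Z_{\rm hub}Z_{\rm spare}$ and then $X_{\rm spare}$. |

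The parity $Z_{\rm hub}Z_{\rm spare}$ is found by a majority vote over emitter cycles that apply CZ to both ancillas.

A CZ gate occupies the spare in the slots strictly between $t$ and $t'$. We say that it *spans* those positions, and the QR must use plain arms for them. Only even-numbered QRs perform operations, so every link has at least one protected end.

## 4 Theoretical study and analysis

A run of duration $T$ that succeeds with probability $P$ and delivers $K$ pairs has rate $R=PK/T$. Its fidelity $\bar F$ is taken with respect to all $K$ Bell pairs jointly. Implied constants depend only on $\mu,t_P,t_{\rm CZ},t_M$ and $T_2$.

### 4.1 Entanglement fidelity

An emitter $Z$ error commutes with CZ and with emission, so it only flips the $X$ outcome that ends its cycle. Say that a bit has *bias* $\Lambda$ if it is correct with probability $(1+\Lambda)/2$. Each arm is then described by three numbers:

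| Arm | Erasure success $\sigma$ | Bias $\Lambda$ of the relative sign in Eq. (3) | Read failure $\varphi$ |
|---|---|---|---|
| Plain | $\eta^b$ | $\kappa\lambda^{b+1}$ | $\mu^b$ |
| Protected | $(1-\mu^b)^B$ | $\ge\kappa^2\lambda$ | $\le\exp(-B\kappa^2\xi^b/2)$ |

Appendix A shows that a link is an ideal $ZZ$ measurement of the two hubs, apart from a Pauli fault of probability

$$
\delta_{\rm link}\le m(\varphi+\varphi')+\exp\!\left(-\tfrac14m\eta^2\sigma\sigma'\Lambda^2\Lambda'^2\right), \tag{4}
$$

where primes refer to the second end. The main condition of this paper is

$$
0<\mu<\xi,\qquad\text{that is,}\qquad 0<\mu<\frac{\lambda^2}{1+\lambda^2}. \tag{5}
$$

Under it, two protected ends reach $\delta_{\rm link}\le\delta$ in time $O(\log^\gamma(2/\delta))$, where $\gamma=2+\ln(1/\mu)/\ln(\xi/\mu)$. Dephasing during the slow CZ gates affects the constants but does not enter Eq. (5).

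A single default slot with $\delta=\varepsilon/(n+1)$ therefore gives

$$
P=1,\qquad \bar F\ge1-\varepsilon,\qquad T=O(\log^\gamma(n/\varepsilon)), \tag{6}
$$

with no gates between end-node memories. This removes the limit in Eq. (1).

### 4.2 Entanglement generation rate

**Theorem 1.** *Assume Eq. (5). There is a constant $R_0>0$ such that, for every $n\ge1$ and $0<\varepsilon<1/2$, the chain has a protocol with*

$$
P=1,\qquad \bar F\ge1-\varepsilon,\qquad R\ge R_0 .
$$

*As $n/\varepsilon\to\infty$, the number of pairs per run and the run time are $\exp[O((\log\log(n/\varepsilon))^2)]$.*

The proof has two parts. Appendix B shows that the chain executes a stabilizer circuit on the $W$ positions, one layer at each even QR. Error correction on a long block can thus be shared among many QRs, none of which ever holds the block.

Appendix C constructs the circuit. It exploits a freedom that a physical line of qubits lacks: a position becomes more reliable when its slot is longer. Data are stored in positions of constant error rate. The level-$j$ code is decoded in a few positions of error rate $\exp[-\Theta(2^j)]$. These need slots of length $O(2^{\gamma j})$, but their density is at most $2^{-j(j-1)/2}$, so the mean slot length stays bounded.

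### 4.3 Noisy ancillas

Suppose that every elementary operation in the QRs and links also suffers a Pauli fault, independently and with probability at most $p$. This includes preparations, measurements, photon transmission and idle steps of the ancillas.

**Theorem 2.** *Assume Eq. (5). There are constants $p_*,R_1>0$ such that, for all $p\le p_*$, $n\ge1$ and $\varepsilon>0$, the chain has a protocol with $P=1$, $\bar F\ge1-\varepsilon$ and $R\ge R_1$. No QR stores a qubit for longer than a constant time. If $\mu<\xi^2$, one ancilla per QR suffices.*

At $\lambda=1$, the last condition is $\mu<(3-\sqrt5)/2\approx0.382$. The proof is in Appendix D.

### 4.4 Limit on photon loss

**Theorem 3.** *Let $\mu\ge\lambda/(1+\lambda)$. Allow any number of matter qubits per node, arbitrary gates on them, and arbitrary measurements at the BSM-nodes, but no messages to QRs or BSM-nodes. If $Q_1$ emits $N$ photons in a run, the resulting end-to-end state has distillable entanglement at most $2^{-(n+1)}N$.*

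This is a quantitative form of the familiar no-cloning limit [10], proved in Appendix E. The values $\lambda^2/(1+\lambda^2)$ and $\lambda/(1+\lambda)$ also arise for the dephrasure channel [24], as its single-letter coherent-information threshold and an antidegradability bound. For $t_P=1$ ns and $T_2=3$ μs they are $0.49983$ and $0.49992$.

## 5 Comparison and discussion

### 5.1 Rate per end-node qubit

For one pair per run, Ref. [4] uses the normalized entanglement generation rate

$$
{\rm EGR}=\frac{P}{T\,MQ_e},\qquad
MQ_e=m_e+m_e\left\lceil\frac{t_{\rm seg}}T\right\rceil+\left\lceil\frac{t_L-t_{\rm seg}}T\right\rceil . \tag{7}
$$

Here $m_e$ is the number of memory qubits used per run, and $t_{\rm seg}$ and $t_L$ are the light travel times over one segment and the whole chain. Equation (7) implies ${\rm EGR}\le1/t_L$.

The protocol of Eq. (6) has $m_e=1$. Even when the emitter and spare are counted, it achieves ${\rm EGR}\ge1/(t_L+5T)$. At fixed spacing and fixed $\varepsilon$, it therefore attains a fraction $1-o(1)$ of the largest possible EGR.

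### 5.2 A short chain

At small $n$, it is cheaper to use one slot with plain arms throughout. The link is then a parity-code BSM of the type studied in Refs. [6–9]. We reject a run if any vote is tied or any $u$ cannot be read.

An attempt casts a vote with probability $s=\eta^{2b+2}/2$, and the vote is wrong with probability $p_v=(1-\Lambda^2)/2$. The attempt leaves $u$ unknown with probability $f=(1-\eta^2)[1-(1-\mu^b)^2]$. A link is accepted with the right or wrong outcome with probabilities

$$
P_\pm=\sum_{\substack{i+j\le m\\ \pm(i-j)>0}}\frac{m!}{i!\,j!\,(m-i-j)!}\,[s(1-p_v)]^i(sp_v)^j(1-s-f)^{m-i-j}. \tag{8}
$$

An accepted link has no $Z$ fault, and wrong outcomes cancel in pairs. Hence, exactly,

$$
P=(P_++P_-)^{n+1},\qquad
\bar F=\frac12+\frac12\left(\frac{P_+-P_-}{P_++P_-}\right)^{n+1}. \tag{9}
$$

Consider the 50 km chain of Ref. [4] with $n=8$. Its parameters are $t_{\rm CZ}=100$ ns, $t_M=20$ ns, $T_2=3$ μs and $\eta=0.997\times0.95\times e^{-50/(18\cdot22)}=0.8348$. We take $t_L=250$ μs.

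Choose $b=4$ and $m=60$. Allow 150 ns of dephasing per arm, assuming that emission and feed-forward fit into 30 ns. Then $T=18$ μs, $P_+=0.9550$ and $P_-=0.0028$, and $MQ_e=17$ including the emitter.

| Scheme | Matter qubits per QR | Photons per QR | $P$ | $R$ (kHz) | EGR (kHz) | $\bar F$ |
|---|---|---|---|---|---|---|
| RGS $(6,6,3)$ | 3 | 300 | 0.253 | $<26.5$ | $<0.57$ | $<0.63$ |
| RGS $(8,11,4)$ | 3 | 896 | 0.606 | $<29.2$ | $<1.0$ | $<0.63$ |
| Plain arms | 2 | 600 | 0.679 | 37.7 | 2.2 | 0.974 |

All entries are evaluations of closed formulas. The two RGSs are those optimized for this chain in Ref. [4]. Their rows use that paper's success probability and Eq. (1), with no delay-line loss and with only CZ gates counted in $T$. End-node memory decoherence is omitted in every row. The trapped-ion formula of Ref. [4], with its ion–photon fidelity of 0.96, gives $\bar F\le0.53$ at $n=8$.

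### 5.3 Scope

With these efficiencies and $\lambda\approx1$, Eq. (5) holds up to a repeater spacing of $44\ln(2\times0.947)\approx28$ km. Beyond it, Theorem 3 applies. Chan et al. observed that their APE chains fall behind trapped ions at large spacing. Theorem 3 shows that no choice of emitted state prevents exponential decay there.

Theorems 1 and 2 concern scaling. Their constants are small and unoptimized, and we do not claim that the hierarchical protocols are the best choice at terrestrial distances. Both require ideal processing at the two end nodes.

## 6 Conclusions

We have analyzed APE repeaters with one emitter and two ancillas, with three findings. *(a) The fidelity need not decrease with the number of QRs.* Voting over successful BSMs corrects the leaf error that limits the RGS protocol. *(b) The rate need not vanish with distance.* A chain of fixed-size QRs can jointly correct a long, high-rate code. *(c) Both statements hold essentially up to the no-cloning limit.* Beyond that limit, additional matter qubits do not prevent exponential decay.

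The best achievable constant $R_0$ remains open, as does the loss threshold with a single ancilla.

## Appendix A: Derivation of the link error

**Lemma 1.** *A link measures $ZZ$ on its two hubs, up to a known Pauli operator and a possible fault. A fault is a wrong outcome, an unknown $Z$ on a hub, or both. Faults are independent of the hub states and between links, and obey Eq. (4). Under Eq. (5), any fault probability $\delta\in(0,1)$ is reached:*

1. *in time $O(\log^\gamma(2/\delta))$ with two protected ends;*
2. *in finite time with one plain and one protected end;*
3. *in finite time with two plain ends, if also $\mu<\xi^2$.*

**Proof.** *Voting.* Suppose each of $m$ independent trials casts a vote with probability $s$ and bias $\Lambda$. Let $V$ be the number of wrong votes minus the number of right ones. Markov's inequality for $\theta^V$, with $\theta=\sqrt{(1+\Lambda)/(1-\Lambda)}$, gives

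$$
\Pr[V\ge0]\le\left(1-s+s\sqrt{1-\Lambda^2}\right)^m\le e^{-ms\Lambda^2/2}. \tag{A.1}
$$

*Arms.* The outcome of an emitter cycle of duration $t$ has bias $e^{-t/T_2}$, independently between cycles. The leaf cycle contributes the only uncertain relative sign in Eq. (3), which gives the tabulated $\Lambda$.

A plain backup is read correctly from any one photon, and it is erased if all its photons arrive.

For a protected backup, one $Z$ outcome $y$ from a group fixes the whole group and contributes a known sign $(-1)^{yz}$. Erasure therefore needs one photon from each group. In the $X$ basis, a group arrives complete with probability $\eta^b$ and then reports $z$ with bias $\kappa\lambda^b$. Equation (A.1), applied to the $B$ groups, gives the tabulated $\varphi$. Undecided readings are guessed at random.

*Attempts.* By Eq. (3), the term with given $z$ and $u=z\oplus z'$ acts on the hubs as

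$$
\tfrac12(I\otimes Z)^u(Z\otimes Z)^z .
$$

Thus $u$ is uniform for every hub state. Let $\Pi_v=[I+(-1)^vZ\otimes Z]/2$.

If no vote is cast, $z$ has been measured or is held by a lost photon, and it is not retained. Apart from $(I\otimes Z)^u$, the hubs undergo

$$
\rho\mapsto\tfrac12\left[\rho+(Z\otimes Z)\rho(Z\otimes Z)\right]=\sum_v\Pi_v\rho\Pi_v .
$$

This is a parity measurement whose outcome is unreported.

If a vote is cast, the two values of $z$ add coherently with sign $(-1)^{zv}$, which gives $\Pi_v$. Here $v$ is the sum of the $XX$ outcome, the erasure outcomes and the signs of the two arms. This happens with probability $s=\eta^2\sigma\sigma'/2$, and the reported $v$ has bias $\Lambda\Lambda'$.

All attempts therefore measure the same parity. The byproduct $(I\otimes Z)^{\sum u}$ is known unless a reading fails. A union bound and Eq. (A.1) give Eq. (4). Every fault is determined by losses, emitter errors, random guesses and the bits $u$, which proves the independence claims.

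*Parameters.* For given $m$, let $\ell=\ln(4m/\delta)$, and give each protected arm

$$
b=\left\lceil\frac{\ln(6\ell/\kappa^2)}{\ln(\xi/\mu)}\right\rceil,\qquad
B=\left\lceil\frac{2\ell}{\kappa^2\xi^b}\right\rceil .
$$

Then $m\varphi\le\delta/4$. Also $B\mu^b\le3\ell\kappa^{-2}(\mu/\xi)^b\le1/2$, so $\sigma\ge1/2$ and $B\le\mu^{-b}=O(\ell^{\gamma-2})$.

For claim 1, take $m=\lceil16\ln(2/\delta)/(\eta^2\kappa^8\lambda^4)\rceil$. Both terms of Eq. (4) are at most $\delta/2$, and the duration is $O(mBb)=O(\log^\gamma(2/\delta))$.

For claim 2, give the plain arm $b'$ backup photons and take $m=\lceil8\ln(2/\delta)/(\eta^2\kappa^6\lambda^4\xi^{b'})\rceil$. The exponential term is at most $\delta/2$. Since $\mu<\xi$, we have $m\mu^{b'}\le\delta/4$ for large $b'$.

For claim 3, $m=O(\xi^{-2b'}\ln(2/\delta))$ attempts suffice for the vote, and $m\mu^{b'}\to0$ as $b'\to\infty$. ∎

Equation (A.1) also shows that $O(\log(2/\delta))$ emitter cycles measure $Z_{\rm hub}Z_{\rm spare}$ with error at most $\delta$.

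## Appendix B: The chain as a circuit

A *layer* is a set of operations from Section 3.4 that act on disjoint intervals of positions.

**Lemma 2.** *Assign a layer to each even QR. Up to a Pauli frame computed from the records, the chain transfers $W$ qubits from $Q_1$ to $Q_2$ and applies the layers in left-to-right order. A link fault acts as a Pauli error on its position between the adjacent layers. A wrong hub–spare parity acts as a $Z$ error on an endpoint of its CZ gate.*

**Proof.** Fix all true outcomes. At QR $i$, let $x_t$ and $y_t$ be the $Z$-basis values of the hub during its left and right links in slot $t$. Insert the corresponding projectors into that QR's local circuit, and call the resulting amplitude $\langle y|A_i|x\rangle$.

Since $\Pi_v=\sum_a|a,a\oplus v\rangle\langle a,a\oplus v|$, link $i$ imposes $x^{(i)}=y^{(i-1)}\oplus v_i$. Its byproduct is diagonal. Node $Q_1$ measures its input qubits in $X$ after use, and $Q_2$ prepares its memories in $|+\rangle$ and keeps them. Summing over hub values gives a Kraus operator proportional to

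$$
G_{n+1}A_nG_n\cdots A_1G_1Z^{r_0},\qquad G_i=Z^{\bar u_i}X^{v_i}. \tag{B.1}
$$

Here $\bar u_i$ lists the sums of $u$ in each slot, and $r_0$ lists the outcomes at $Q_1$. This identity holds whatever the time order of the links.

Let $r$ be the hub's $X$ outcome. Up to outcome-independent constants, the factors of $A_i$ are as follows.

- The default gives $Z^r$, and the phase gate gives $Z^rS$.
- The Hadamard has amplitude $(-1)^{xy+ry}$ if the left link runs first and $(-1)^{xy+rx}$ otherwise. These are $Z^rH$ and $HZ^r$.
- Resetting the hub gives $|0\rangle\langle0|$. With the preceding $X^v$, this is $|0\rangle\langle v|$, a measurement followed by a reset.
- For CZ, let $w,w'$ be the parity outcomes and $w''$ the spare's $X$ outcome. The first measurement leaves the spare in $|x_t\oplus w\rangle$. The extra amplitude is then $(-1)^{(x_t+w+w'')(x_{t'}+w')}$, which is $\pm{\rm CZ}\,Z_t^{w'}Z_{t'}^{w+w''}$.

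Equation (B.1) is therefore a fixed multiple of a Kraus operator of the intended circuit, interleaved with Pauli operators. These are tracked through the Clifford gates and used to reinterpret measurement outcomes. A wrong record changes exactly the Pauli operator in which it appears. ∎

## Appendix C: Proof of Theorem 1

### C.1 Blocks and cycles

For $j\ge1$, take the $[[N_j,k_j,3]]$ quantum Hamming code with $N_j=2^{j+5}-1$, $k_j=N_j-2(j+5)$ and Clifford encoder $U_j$. Put $D_j=\prod_{i=1}^jN_i$ and $K_j=\prod_{i=1}^jk_i$, with $N_0=D_0=K_0=1$. Then

$$
\frac{K_j}{D_j}\ge1-\sum_{r\ge6}\frac{2r}{2^r-1}\ge1-\frac{64}{63}\cdot\frac7{16}>\frac12 . \tag{C.1}
$$

A *0-block* is one position of *grade* 0. A *$j$-block* consists of $N_j$ consecutive $(j-1)$-blocks, each followed by a position of grade $j$ called its *port*.

A $j$-block stores one qubit at each of $K_j$ *addresses*. It operates in *$j$-cycles* of $\tau_j$ layers. A cycle is either idle or exchanges the qubit at one address with the block's port. In the last layer of a cycle, called *free*, the block does nothing.

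A 0-cycle uses nine layers to swap its position with its port, or to wait, so $\tau_0=10$.

For $j\ge1$, an address is a pair $(\alpha,\beta)$ with $\alpha\le K_{j-1}$ and $\beta\le k_j$. A $j$-cycle visits each $\alpha$ in turn:

1. All sub-blocks exchange address $\alpha$ with their ports.
2. On these ports, apply $U_j^\dagger$, then measure and reset the syndrome qubits. Enter the single-error correction into the Pauli frame. If the cycle exchanges $(\alpha,\beta)$, swap decoded qubit $\beta$ with the block's own port. Apply $U_j$.
3. All sub-blocks exchange address $\alpha$ again.

Compile step 2 into a fixed number $g_j={\rm poly}(N_j)$ of layers with one operation each, padding as needed. Use CZ only between consecutive sub-block ports, or between the last of them and the block's own port. Place each layer in the free layer of an idle $(j-1)$-cycle. The free layer of the final step 3 is the free layer of the $j$-cycle.

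All layers then act on disjoint intervals. A $j$-cycle contains $M_j=K_{j-1}(g_j+2)$ cycles of level $j-1$, so $\ln M_j=O(j^2)$ and $\ln\tau_j=O(j^3)$.

### C.2 Faults

A $j$-block *owns* the links on its grade-$j$ positions and the hub–spare measurements of the CZ gates prescribed at its level. We run each of these with fault probability at most $\delta_j$, specified below. For grade 0, claims 1 and 2 of Lemma 1 permit this whether or not the position is spanned. For higher grades we use claim 1.

There is one exception. When a position of grade $i\ge1$ is spanned, its links on either side of that layer have a plain end. We give those links a single attempt, allow them arbitrary Pauli faults, and assign them no owner. Such a position is spanned only in the free layer of an $i$-cycle. By then the last step 3 has returned its codeword, and the next step 1 has not begun. The position holds only a placeholder, which is swapped into a sub-block in step 1 and out again in step 3. These faults therefore never touch the level-$i$ codewords.

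Assign each link to the layer that follows it. A $j$-block then owns at most $(2N_j+2)\tau_j\le4N_j\tau_j$ fault locations per cycle.

Call cycle $\nu$ of a block *good* if both of the following hold, and *bad* otherwise:

- it contains no fault owned by the block;
- at most one sub-block has a bad cycle during the block's cycles $\nu-1$ and $\nu$.

The second condition is empty for 0-blocks.

Starting from an encoded state, all fault-free syndromes are deterministic. For any fixed fault pattern, the frame-corrected state is therefore the fault-free state times a Pauli operator. "Error" below refers to this operator.

**Lemma 3.** *Suppose a qubit is deposited at an address of a $j$-block in cycle $\nu$ and next withdrawn in cycle $\nu'$. Suppose cycles $\nu,\dots,\nu'$ are good and the block's port has no link fault during the two swaps. Then the qubit acquires no error between the swaps, regardless of earlier faults or errors on other deposited qubits.*

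**Proof.** The case $j=0$ is immediate. Let $j\ge1$, and let the address be $(\alpha,\beta)$.

Step 2 of cycle $\nu$ has no owned fault and resets the syndrome qubits. Idle sub-blocks do not touch their ports. The step therefore produces an exact codeword whose logical qubit $\beta$ is the deposited qubit.

The components of this codeword are deposited in the sub-blocks and withdrawn in cycle $\nu+1$. The ports suffer no link fault while holding or swapping them, because both cycles are good. At most one sub-block has a bad cycle in this interval. By induction, all the others return their components without error. The next step 2 corrects the one possible error.

An exchange at another address changes only that decoded qubit, even if the block's port is faulty. Repeating the argument up to cycle $\nu'$ proves the claim. ∎

### C.3 Fidelity

Let $p_j$ be the largest probability that a $j$-cycle is bad. Distinct sub-blocks and their descendants own disjoint sets of independent fault locations. Hence $p_0\le4\tau_0\delta_0$, and

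$$
p_j\le4N_j\tau_j\delta_j+\binom{N_j}2(2M_jp_{j-1})^2
\le4N_j\tau_j\delta_j+2(N_jM_jp_{j-1})^2 . \tag{C.2}
$$

The sum $\Gamma=\sum_{i\ge1}2^{1-i}\ln(2N_iM_i)$ is finite. Define

$$
q_0=e^{-\Gamma-1},\qquad q_j=(2N_jM_jq_{j-1})^2,\qquad \delta_j=\frac{q_j}{8N_j\tau_j}.
$$

Equation (C.2) gives $p_j\le q_j$ by induction. Moreover,

$$
2^{-j}\ln q_j=\ln q_0+\sum_{i=1}^j2^{1-i}\ln(2N_iM_i)\in[-\Gamma-1,-1].
$$

Thus $p_j\le e^{-2^j}$ and $\ln(1/\delta_j)=O(2^j)$.

Node $Q_1$ loads halves of $K_J$ Bell pairs into one $J$-block by running $K_J$ exchange cycles locally. The chain carries the block and runs idle $J$-cycles, by Lemma 2. Node $Q_2$ completes the current cycle, unloads the block with $K_J$ further cycles, and applies the Pauli frame.

There are at most $2K_J+n+1$ cycles in total. By Lemma 3, all pairs are perfect if these cycles are all good. Therefore

$$
1-\bar F\le(2K_J+n+1)e^{-2^J}.
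$$

Since $\ln K_J=O(J^2)$, a choice $J=\log_2\ln(n/\varepsilon)+O(1)$ makes this at most $\varepsilon$.

### C.4 Rate

The block has $D_J$ positions of grade 0 and $D_J/D_{j-1}$ positions of grade $j\ge1$. By Lemma 1, a grade-0 slot has a constant duration $T^{(0)}$, and a grade-$j$ slot lasts at most $C2^{\gamma j}$ for a constant $C$. All nodes execute each slot simultaneously. Using $D_{j-1}\ge2^{j(j-1)/2}$, we obtain

$$
T\le D_J\left[T^{(0)}+C\sum_{j\ge1}2^{\gamma j-j(j-1)/2}\right]=:D_JT_* .
$$

The constant $T_*$ is finite and independent of $n$ and $\varepsilon$. Equation (C.1) gives $R=K_J/T\ge1/(2T_*)=:R_0$. The size claims follow from $\ln D_J=O(J^2)$. ∎

## Appendix D: Proof of Theorem 2

We use Theorem 1.1 of Gidney and Bergamaschi [23]. It provides an infinite family of nearest-neighbor stabilizer circuits on a line of $W$ qubits that need no feedback and store more than $W/20$ logical qubits. Suppose that, after each layer, any given set of $k$ qubits is faulty with probability at most $p_{\rm loc}^k$. For $p_{\rm loc}$ below a constant threshold, and with ideal encoding and decoding, the logical error per cycle is $\exp[-\exp(\Omega(\log^{1/3}W))]$.

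Compile each layer of this memory into a bounded number of our layers, with measurements first. A measurement without reset differs from ours only by a frame update. No position is spanned, so every link can use protected arms with one fixed fault probability $\delta$.

Divide the protocol into *cells*. A cell is one link in one slot, or the remaining operations of one QR in one slot. Count the hub resets used for a measurement as part of the links that follow them. A cell contains at most $C(\delta)$ operations, so cells are independently faulty with probability at most $q=\delta+C(\delta)p$.

The emission circuits are Clifford and non-adaptive. Extra faults within a link can therefore be moved to its end, where they become hub Paulis, photon Paulis and flipped matter outcomes. The last two kinds change only the reported bits and which value of $u$ triggers erasure. The calculation for attempts in Lemma 1 holds for either value of $u$. A faulty link thus remains a parity measurement with Pauli errors.

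By the amplitudes in Appendix B, any faulty cell causes Pauli errors only on its own position and, for a CZ gate, the neighboring one. These errors can be moved through a bounded number of unitary gates to a single boundary between layers of the memory. They need not cross a measurement, because the hub is reset between the two links of a measured position. Different boundaries receive errors from disjoint sets of cells.

Consequently there are absolute constants $c_1,c_2$ such that each qubit at a boundary is affected by at most $c_1$ cells, and each cell affects at most $c_2$ qubits. For $k$ given qubits to be faulty, at least $k/c_2$ of at most $c_1k$ cells must be faulty. This has probability at most $(2^{c_1}q^{1/c_2})^k$.

Choose first $\delta$ and then $p_*$ so that $2^{c_1}q^{1/c_2}$ is below the threshold. This fixes a slot duration $T_{\rm slot}$. Node $Q_1$ encodes halves of Bell pairs, and $Q_2$ completes the last cycle and decodes. At most $n+1$ cycles are noisy, so a large enough $W$ gives error at most $\varepsilon$. The rate exceeds $R_1=1/(20T_{\rm slot})$, and no QR stores a qubit for more than two slots.

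If $\mu<\xi^2$, use plain arms throughout, by claim 3 of Lemma 1. To apply CZ to positions $t$ and $t+1$, apply $H$ to the hub between the two slots instead of measuring and preparing it. This contributes the amplitude $(-1)^{x_tx_{t+1}}$. The spare is then unnecessary, and the rest of the argument is unchanged. ∎

## Appendix E: Proof of Theorem 3

Immediately after an emission, the emitter and the photon have the same $Z$ value. The emitter error during that gate is therefore equivalent to a $Z$ error on the photon. Later single-photon gates commute with loss and can be assigned to the receiver, and all other emitter errors can be included in the state preparation.

Each photon thus passes through a channel $\mathcal D$. This channel transmits it intact with probability $\eta\lambda$, fully dephases it with probability $\eta(1-\lambda)$, and erases it with probability $\mu$.

The hypothesis is $\mu\ge\eta\lambda$. Define a channel with two outputs as follows:

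- with probability $2\eta\lambda$, send the photon to a random output and erase the other;
- with probability $\eta(1-\lambda)$, measure $Z$ and send the resulting basis state to both;
- with probability $\mu-\eta\lambda$, erase both.

Both marginals equal $\mathcal D$.

Let $A$ purify the $N$ photons of $Q_1$ before they enter $\mathcal D$, so that $\log_2\dim A\le N$. The actual register of $Q_1$ can be obtained from $A$ by a local operation.

The chain is a composition of $n+1$ channels. Channel $i$ receives the right-moving photons of node $i-1$ and the classical record so far. It applies $\mathcal D$ to these photons, prepares the independent state of node $i$, and performs the measurement of BSM-node $i$. It outputs the extended record and the right-moving photons of node $i$, or the register of $Q_2$ when $i=n+1$. Call the final output $Y$.

Each of these channels has a two-output extension with the original channel as both marginals. To obtain it, split every photon as above, copy the record, and run the remaining steps independently on both outputs. Iterating gives a state on $AY_1\cdots Y_{2^{n+1}}$ in which every $AY_k$ has the marginal $\rho_{AY}$.

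Monogamy of squashed entanglement [26] now gives

$$
2^{n+1}E_{\rm sq}(A{:}Y)\le E_{\rm sq}(A{:}Y_1\cdots Y_{2^{n+1}})\le\log_2\dim A\le N .
$$

Squashed entanglement bounds the entanglement distillable by local operations and two-way classical communication [25], which proves the theorem. ∎
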